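\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\Hh}{\mathbb H}
\newcommand{\Chat}{\widehat{\mathbb C}}
\newcommand{\e}{\mathbf e}
\newcommand{\Li}{\mathcal L}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[Uniform quasicircularity of the Zakeri curve]{Uniform Quasicircularity of the Zakeri Curve for All Irrational Rotation Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

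\begin{abstract}
We prove that the Zakeri curve of critically marked cubic polynomials is a $K$-quasicircle for every irrational rotation number, with an absolute constant $K$. Quasicircularity was known for bounded type, with a constant depending on the rotation number. We also prove that the critical-angle parametrization is quasisymmetric exactly when the rotation number has bounded type. The proof combines the pseudo-Siegel bounds of Dudko, Luo and Zhang with an analysis of the near-parabolic levels.
\end{abstract}

\maketitle

\section{Introduction}

A Siegel disk degenerates as the partial quotients of its rotation number grow. Its boundary develops long fjords, and in the limit the disk may collapse to a Cremer point. One might expect a parameter locus defined by this boundary to degenerate with it. We show that the Zakeri curve does not.

Let $\theta\in(0,1)$ be irrational, put $\lambda=e^{2\pi i\theta}$, and consider
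\[
 P_c(z)=\lambda z\Bigl(1-\frac{1+c^{-1}}2z+\frac{z^2}{3c}\Bigr),\qquad c\in\Chat\setminus\{0\}.
\]
The critical points are $1$ and $c$, and $P_\infty$ is quadratic. When $\theta$ has bounded type, Zakeri \cite{Zak99} proved that the parameters with both critical points on the boundary of the Siegel disk $\Delta_c$ form a Jordan curve. Fu and Su \cite[Theorem 1.1]{FS26} proved that this curve is a $K(\theta)$-quasicircle and that the angle between the critical points is a quasisymmetric coordinate on it. This answered a question from \cite{PLSS08}. Their constant comes from the dilatation of the Siegel disks, which is unbounded as $\theta$ varies.

The curve also plays a role beyond bounded type. Ch\'eritat \cite{Che20} studied its attracting and parabolic analogues, and R.~Zhang \cite{Zha22} described the double parabolic parameters in the slices with rational rotation number. Dudko, Luo and Zhang \cite{DLZ26} extended the pseudo-Siegel bounds of Dudko and Lyubich \cite{DL22} to polynomials with all critical points on the Siegel boundary. They define the Zakeri locus for any irrational $\theta$ as the set of limits of bounded-type loci. Their bounds concern the dynamical planes.

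We use a definition that needs no linearization. Let $E_\theta$ be the component containing $\infty$ of the interior of the set of parameters for which the orbit of $1$ is bounded, and put $\Gamma_\theta=\partial E_\theta$.

\begin{theorem}\label{thm:main}
There is an absolute constant $K$ such that $\Gamma_\theta$ is a $K$-quasicircle for every irrational $\theta$. The curve $\Gamma_\theta$ depends continuously on the irrational number $\theta$ in the Hausdorff metric, and it is Zakeri's curve when $\theta$ has bounded type.
\end{theorem}

In particular, $\Gamma_\theta$ is the critically marked form of the cubic Zakeri locus of \cite{DLZ26}. Unlike quasicircularity, the second conclusion of Fu and Su does not extend.

\begin{theorem}\label{thm:angle}
For every irrational $\theta$ there is a unique homeomorphism $\alpha:\Gamma_\theta\to\R/\Z$ such that, for $j\ge0$, we have $\alpha(c)=j\theta$ exactly when $P_c^j(1)=c$. Let $g$ be the boundary map of a conformal map from $\Chat\setminus\overline\D$ onto $E_\theta$. Then $\alpha\circ g$ is quasisymmetric if and only if $\theta$ has bounded type.
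\end{theorem}

The involution $c\mapsto1/c$ exchanges the two sides of the curve and reverses the angle. We therefore estimate harmonic measure on one side, and show that its distortion relative to the angle is symmetric under this reversal. As in \cite{FS26}, information passes from the dynamical planes to the parameter plane through cross ratios of holomorphically moving points. The new difficulty arises at a large partial quotient, where long intervals of angles give almost double parabolic maps. We have to show that two such intervals are never conformally close.

Section~\ref{sec:levels} states the one result that we take from \cite{DLZ26} and derives coordinates at each continued-fraction level. Section~\ref{sec:flow} determines the limiting geometry at near-parabolic levels. Section~\ref{sec:param} contains the harmonic measure estimates, and Section~\ref{sec:proof} proves the two theorems.

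\section{The Siegel disk at a fixed level}\label{sec:levels}

\subsection{Preliminaries}

Write $\e(z)=e^{2\pi iz}$, and let $\Hh$ and $\Hh^-$ be the upper and lower half-planes. Constants, including those in $\lesssim$ and $\asymp$, are absolute unless a dependence is indicated. Let $p_n/q_n$ be the convergents of $\theta$, with $q_0=1$, and let $\delta_n=|q_n\theta-p_n|$. Then $1/(2q_{n+1})<\delta_n<1/q_{n+1}$ and $q_{n+2}\ge2q_n$. The set $\{j\theta:0\le j<q_n\}+\Z$ is obtained from $\Z/q_n$ by moving each point by less than $\delta_n$ in a fixed direction.

\begin{theorem}[Bounded-type slices]\label{thm:slice}
Let $\theta$ have bounded type. Zakeri's curve $\Gamma$ is a Jordan curve that separates $0$ from $\infty$ and is invariant under $c\mapsto1/c$. Let $E$ be its exterior. For $c\in\overline E$, the Siegel disk $\Delta_c$ is a quasidisk, and its linearizing parametrization extends to a homeomorphism $h_c:\overline\D\to\overline{\Delta_c}$, normalized by $h_c(1)=1$. The map $(c,z)\mapsto h_c(z)$ is continuous, and it is holomorphic in $c\in E$. For $c\in E$ we have $c\notin\overline{\Delta_c}$. The formula $h_c(\e(\alpha(c)))=c$ defines a homeomorphism $\alpha:\Gamma\to\R/\Z$, and $\alpha(1/c)=-\alpha(c)$.
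\end{theorem}

This is collected in \cite[Section 3]{FS26}, which builds on \cite{Zak99,YZ24}.

\begin{theorem}[Pseudo-Siegel bounds]\label{thm:DLZ}
There is an absolute constant $K_0$ with the following property. If all but finitely many partial quotients of $\theta$ equal $1$, and $c\in\Gamma$, then $\overline{\Delta_c}$ is contained in a closed $K_0$-quasidisk with both critical values on its boundary.
\end{theorem}

The quasidisk is the pseudo-Siegel disk $\widehat Z^{-1}$ of \cite[Theorem A]{DLZ26}, which is obtained from $\overline{\Delta_c}$ by filling in parabolic fjords. The clause about critical values comes from that construction. A fjord is attached many steps of its return map away from the critical points of that map, whereas a critical value is one step from such a point. The construction is summarized, for quadratic polynomials, in \cite[Section 2.1]{DLim26}.

\begin{theorem}[Lehto--Virtanen \cite{LV57}]\label{thm:LV}
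Let $F_i$ be holomorphic maps from Jordan domains to $\C\setminus\{0,1\}$, continuous up to boundary arcs $J_i$. Suppose that $F_i\to a\in\Chat$ uniformly on $J_i$. If the harmonic measure of $J_i$ at $z_i$ is bounded below, then $F_i(z_i)\to a$.
\end{theorem}

\begin{proof}
Take the domain to be $\Hh$, shorten $J$ slightly, and rotate the sphere so that $a=0$. Let $\epsilon=\max_J|F|$, let $\omega$ be the harmonic measure of $J$, and let $m\ge0$ be minimal with $|F|<1$ on $\{\omega>m\}$. On this set $\log|F|\le\frac{\omega-m}{1-m}\log\epsilon$. If $m>0$, equality holds at a point of $\{\omega=m\}$, where the hyperbolic gradient of $\omega$ is $\pi^{-1}\sin\pi m$. The spherical derivative of $F$ is bounded with respect to the hyperbolic metric. Hence $m\log(1/\epsilon)\lesssim1$, so $m\to0$ and the claim follows.
\end{proof}

Until Section~\ref{sec:limit}, the number $\theta$ is as in Theorem~\ref{thm:DLZ}. We work in logarithmic coordinates. Define $H_c:\overline\Hh\to\C$ by $\e\circ H_c=h_c\circ\e$ and $H_c(0)=0$. For $c\in\Gamma$ we regard $\alpha=\alpha(c)$ as a real number, and we usually omit the index $c$.

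\subsection{The external map}

Fix $c\in\Gamma$ and put $S=H(\overline\Hh)$. Let $\Psi:\Hh^-\to\C\setminus S$ be a conformal map commuting with $z\mapsto z+1$. Set $\chi=\Psi^{-1}\circ H$ on $\R$, and define $G(\chi(t))=\chi(t-\theta)$. External maps of this kind go back to P\'erez-Marco \cite{PM97}.

Call $\chi(t)$ \emph{singular} if $t\in\{\theta,\alpha+\theta\}+\Z$. All critical values lie on $\partial\Delta$. Hence, on an interval $I$ between consecutive singular points, $G$ extends to a holomorphic map $G_I:\Hh^-\to\Hh^-$ that lifts a branch of $P^{-1}$. This map does not increase hyperbolic distances. By the maximum principle for harmonic measure, it sends the half-disk on $A\subset I$ into the half-disk on $G(A)$. The same holds for circular lenses with any fixed corner angle.

\begin{lemma}\label{lem:jump}
Let $\xi$ be the singular point between $I$ and $I'$, and let $0<y\le10$.
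\begin{enumerate}[label=\textup{(\roman*)}]
\item $\operatorname{diam}\Psi([\xi,\xi-iy])\lesssim\dist(\Psi(\xi-iy),S)$.
\item The hyperbolic distance between $G_I(\xi-iy)$ and $G_{I'}(\xi-iy)$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Both critical orbits are bounded, so $|c|\asymp1$ and $\Delta$ is uniformly bounded. By Theorem~\ref{thm:DLZ}, each critical value $v$ is joined to $\infty$ by a simple arc $\gamma$, parametrized by arclength, with $\dist(\gamma(s),\Delta)\gtrsim s$.

We first check that $|v|\gtrsim1$. The values $P(1)=\lambda(3c-1)/(6c)$ and $P(c)=\lambda c(3-c)/6$ are not both small. If $v$ is small, the arc $\gamma'$ of the other value avoids a disk of definite size about $0$. This disk contains $v$, and the branch of $P^{-1}$ fixing $0$ is defined on it. The branch then extends to the simply connected domain $\C\setminus\gamma'\supset\Delta\cup\{v\}$. This is impossible, since it would send $v$ to a critical point. Thus $|\gamma(s)|\asymp1$ for $s\le1$, and passing to logarithms changes the distances below by bounded factors.

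Lift $\gamma|_{(0,1]}$ to an arc $\tilde\gamma\subset\Hh^-$ landing at $\xi$. The arcs $G_I\circ\tilde\gamma$ and $G_{I'}\circ\tilde\gamma$ land at $G(\xi)$. They project to preimages $\gamma_\pm$ of $\gamma$ landing at a critical point $z_0$. Write $P(z)-v=\kappa(z-z_0)^2(z-z_1)$, and define $r=r(s)$ by $r^2(r+|z_0-z_1|)=s$. There is a circle about $z_0$, of radius $\asymp r$, on which $|P-v|>s$. Moreover $|P'|\lesssim s/r$ on the disk of twice that radius. Hence
\[
 \dist(\gamma_\pm(s),\Delta)\asymp|\gamma_\pm(s)-z_0|\asymp r(s).
\]

The function $\log\dist(\Psi(\cdot),S)$ is Lipschitz in the hyperbolic metric, and $\log r$ is a bi-Lipschitz function of $\log s$. So the three arcs in $\Hh^-$ are uniform quasigeodesics in the parameter $\log s$. They start at depth $\asymp1$ and stay at bounded depth. Each therefore stays at bounded distance from the vertical segment ending at its landing point. This gives (i). It also shows that $G_I(\tilde\gamma(s))$ is at bounded distance from some $G_{I'}(\tilde\gamma(s'))$. Then $r(s')\asymp r(s)$, so $s'\asymp s$, and (ii) follows.
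\end{proof}

For disjoint intervals $A,B$, let $\ell(A,B)$ be the hyperbolic distance between their half-disks. It is bounded exactly when the interval between $A$ and $B$ has length $\lesssim\min(|A|,|B|)$. The next lemma is the cross-ratio argument of Herman and \'Swi\k{a}tek \cite{Swi88}.

\begin{lemma}\label{lem:real}
Let $q=q_n$ and $\Lambda\ge2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $A\cup B\subset\chi(I)$ with $|I|\le10/q$, then $\ell(G^jA,G^jB)\le\ell(A,B)+C(\Lambda)$ for $0\le j\le\Lambda q$.
\item If $I,I'$ have lengths in $[2/q,\Lambda/q]$ and distance at most $\Lambda/q$, then $|\chi(I)|\le C(\Lambda)|\chi(I')|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the convex hull of $A\cup B$ contains $k$ singular points, and cut $A$ and $B$ at these points. Ideal polygons are thin, so some piece of $A$ and some piece of $B$ have half-disks at distance at most $\ell(A,B)+Ck$. Join these half-disks by a geodesic, and apply $G_I$ to its part in the vertical strip over each $I$. Lemma~\ref{lem:jump}(ii) gives $\ell(GA,GB)\le\ell(A,B)+Ck$. The first $\Lambda q$ images of the hull contain $O(\Lambda)$ singular points in total. This proves (i).

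For $n=0$, part (ii) follows from periodicity. Otherwise put $\delta=\delta_{n-1}$, and choose $I_0$ of length $\delta$ with $|\chi(I_0)|$ minimal. The two neighbors of $I_0$ have larger images. Apply (i) to these images, with the iterates $j+kq_{n-1}$, where $0\le j<q$ and $0\le k\le C\Lambda$. For each $j$ we obtain a run of consecutive intervals of length $\delta$, each with image at most $C(\Lambda)$ times that of either neighbor. Up to an integer translation, one such run covers $I\cup I'$, and $I'$ contains one of its members.
\end{proof}

\subsection{Coordinates at level $n$}

Let $\eta_n(x)$ be the number $r$ for which $\chi^{-1}[x-r,x+r]$ has length $2/q_n$. The function $\eta_n$ is $1$-Lipschitz, and it is nonincreasing in $n$. By Lemma~\ref{lem:real}(ii), $\eta_n(\chi(t))\asymp|\chi[t-2/q_n,t+2/q_n]|$, and $\eta_{n+L}\le\eta_n/2$ for an absolute $L$. Attach a collar to $S$ by setting
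\[
 U_n=S\cup\Psi\{x-iy:0<y<\eta_n(x)\}.
\]
These domains decrease with $n$. Let $d_n$ be the hyperbolic distance in $U_n$, and let $\Phi_n:\Hh\to U_n$ be conformal and commute with $z\mapsto z+1$. Put
\begin{gather*}
 \beta_n(t)=\Psi\bigl(\chi(t)-\tfrac i2\eta_n(\chi(t))\bigr),\qquad b_n=\Phi_n^{-1}\circ\beta_n,\\
 \Theta_n=\{j\theta,\ \alpha+j\theta:0\le j\le q_n\}+\Z,\qquad
 \mathcal A_n=\{-j\theta:0\le j\le q_n\}+\Z.
\end{gather*}
We call the elements of $\Theta_n$ \emph{marked angles}.

On each component of $\R\setminus\chi(\Theta_n)$ take the lens in $\Hh^-$ with a fixed small corner angle. Let $V_n$ be the union of $S\setminus H(\Theta_n)$ and the $\Psi$-images of these lenses. Then $V_{n+1}\subset V_n$. For $a\in\mathcal A_n$, the map $H(w)\mapsto H(w+a)$ extends univalently to $V_n$ as a lift of an inverse branch of an iterate of $P$. It sends lenses into lenses. We fix the corner angle so small that all these lenses lie in $\{y\le\eta_n(x)/2\}$. Let $f_a$ denote this map in the coordinate $\Phi_n^{-1}$.

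The following proposition is a version of the near-rotation property of pseudo-Siegel disks in \cite{DL22,DLZ26}. We derive the form that we need from Theorem~\ref{thm:DLZ}.

\begin{proposition}\label{prop:level}
Write $q=q_n$ and $b=b_n$. There is an absolute $C_1\ge2$ such that the maps $f_a$ are defined for $\Im w\ge C_1/q$, and the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Im b(t)\asymp1/q$, and for $t\le t'$,
\[
 C^{-1}(t'-t)-C/q\le\Re\bigl(b(t')-b(t)\bigr)\le C(t'-t)+C/q.
\]
\item $d_n(H(t),\beta_n(t))\lesssim1$ for $t\in\Theta_n$.
\item On $\Phi_n^{-1}(V_n)$ we have $|\Im(f_a-\id)|\lesssim1/q$, and $\Re(f_{a'}-f_a)$ satisfies the bounds in \textup{(i)} with $a,a'$ in place of $t,t'$. For $y=\Im w\ge C_1/q$,
\[
 |f_a'(w)-1|\lesssim\frac1{qy},\qquad f_a(b(t)+iy)=b(t+a)+iy+O\Bigl(\frac{\log qy}q\Bigr).
\]
\item If $|a|\le2/q$ and $y=\Im w\ge C_1/q$, then $f_a(w)=w+a+O(1/(q^2y))$.
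\item The map $T=f_{p_n-q\theta}$ satisfies $\sup_{\Im w=2C_1/q}|T(w)-w|\gtrsim1/q$.
\end{enumerate}
\end{proposition}

\begin{proof}
\step{Step 1. Extend the rotations quasiconformally.}
Write $\eta=\eta_n$. The map $x-iy\mapsto\int_0^xdx/\eta-iy/\eta(x)$ sends the collar uniformly quasiconformally onto a strip of width $1$. Angular intervals of length $2/q$ correspond to intervals of length $\asymp1$. In this coordinate, Lemma~\ref{lem:real} shows that $G_a:\chi(t)\mapsto\chi(t+a)$ is quasisymmetric at small scales and sends unit intervals to intervals of length $\asymp1$. It is therefore uniformly quasisymmetric. Its Beurling--Ahlfors extension maps the strip onto the region bounded by $\R$ and a Lipschitz graph at depth $\asymp1$. Rescaling vertical segments gives a self-map of the strip.

Glue this map to $H(w)\mapsto H(w+a)$ along $H(\R)$, which is removable by Theorem~\ref{thm:slice}. We obtain uniformly quasiconformal homeomorphisms $Q_a$ of $U_n$. In particular, they are uniform quasi-isometries of $d_n$.

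For $y\le\eta(x)/2$, the extension formula sends $x-iy$ to within bounded hyperbolic distance, in the collar, of
\[
 G_a(x)-i\min\{G_a(x+y)-G_a(x),\ \eta(G_a(x))/2\}.
\]
On the lenses, Koebe's theorem gives the same conclusion for the holomorphic extension of $G_a$. Hence $\Phi_nf_a\Phi_n^{-1}$ and $Q_a$ are at bounded $d_n$-distance on $V_n$. Also, let $\mathcal R(t)$ be the $\Psi$-image of the vertical segment that joins $H(t)$ to $\beta_n(t)$. Then $Q_a$ sends $\mathcal R(t)$ to $\mathcal R(t+a)$, and $\beta_n(t)$ to $\beta_n(t+a)$, up to bounded distance.

\step{Step 2. Locate the marked points.}
Let $\xi=\chi(t)$ be singular. For $l\ge1$, let $B_l$ be the $\Psi$-image of the disk with center $\xi-2^{-l}\eta(\xi)i$ and radius $2^{-l}\eta(\xi)/10$, and let $z_l$ be the image of the center. Fix a small $\epsilon>0$, and suppose that $\dist(z_l,S)\ge\epsilon\dist(z_l,\partial U_n)$ for all $l\le N$.

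Then the sets $Q_a(B_l)$, $l\le N$, have $d_n$-area bounded below. They have bounded overlap, and there are at least $qN$ of them per period. They all lie on the inner side of a periodic curve in the collar whose $d_n$-length per period is $O(q)$. In $\Hh$, the area per period above a periodic curve is $\int dx/y$, which is at most the length. Hence $N\le C(\epsilon)$.

So $\dist(z_l,S)<\epsilon\dist(z_l,\partial U_n)$ for some bounded $l$. By Lemma~\ref{lem:jump}(i), the ray $\mathcal R(t)$ has bounded $d_n$-diameter. The maps $Q_a^{\pm1}$ give the same bound for all $t\in\Theta_n$. This proves (ii). It also shows that $\partial V_n$ lies within bounded distance of $\beta_n(\R)$.

\step{Step 3. Apply the maximum principle.}
Let $y_0=\Im b(t_0)$ be the maximum of $\Im b$. The boundary of $\Phi_n^{-1}(V_n)$ and its image under $f_a$ lie below height $Cy_0$. The periodic function $f_a-\id$ tends to $a$ at $i\infty$, so $|\Im(f_a-\id)|\le Cy_0$. For a large constant $C'$, the point $f_a(b(t_0)+iC'y_0)$ thus has height $\asymp y_0$. By Step~1 it is at bounded hyperbolic distance from $b(t_0+a)$. Hence $\Im b\asymp y_0$ everywhere.

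The curve $b$ has hyperbolic length $O(q)$ per period, so $y_0\gtrsim1/q$. The outer edge of the collar over $\chi[t,t+2/q]$ has definite harmonic measure at $\beta_n(t)$. It therefore corresponds to a real interval of length $\gtrsim y_0$ within distance $Cy_0$ of $b(t)$. These intervals are ordered by $t$. This gives $y_0\lesssim1/q$ and (i).

The first two assertions of (iii) hold on the boundary by (i) and Step~1, and hence they hold inside. The derivative bound follows from the bound on the imaginary part. Integrating it along a vertical line gives the last assertion.

\step{Step 4. Estimate the small rotations.}
If $|a|\le2/q$, then $D=f_a-\id$ satisfies $|D|\lesssim1/q$ and $|D'|\lesssim1/(qy)$. Since $f_a$ commutes with each $f_{a'}$,
\begin{equation}\label{eq:commute}
 D(f_{a'}(w))=f_{a'}(w+D(w))-f_{a'}(w)=D(w)\bigl(1+O(1/(qy))\bigr).
\end{equation}
By (iii), every point at height $y$ is within $C/q$ of some $f_{a'}(w)$. So the oscillation of $D$ at that height is $O(1/(q^2y))$. Its mean is $a$, which proves (iv).

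\step Step 5. Exclude a trivial return map.
Suppose that (v) fails along a sequence. The set $\Phi_n^{-1}(S)$ lies above height $2\epsilon/q$ for an absolute $\epsilon>0$. By (i) and (ii), every square of side $1/q$ contains boundedly many points that represent critical values of $P^q$. Enclose these points in disjoint disks of radii $\asymp1/q$, less than $\epsilon/(10q)$, whose boundaries keep a distance $\gtrsim1/q$ from the points and from each other.

Any point above height $\epsilon/q$ and outside these disks can be reached from height $2C_1/q$ by a bounded chain of disks of radius $\asymp1/q$ that contain no critical values. By Koebe's theorem and the identity theorem, $T$ continues along every such chain and stays within $o(1/q)$ of the identity. Two such continuations at a point have overlapping images, so they coincide.

Thus $P^q$ is injective on the curve corresponding to the $T$-image of each removed circle, and so it is injective inside that curve. Hence $T$ extends holomorphically to a neighborhood of $\Phi_n^{-1}(S)$. This is impossible, since $P^q$ has a critical point on $\partial\Delta$.
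\end{proof}

For $t\in\R$ put $\rho_n(t)=\dist(H(t),\partial U_n)$.

\begin{lemma}\label{lem:change}
Let $m\le n$ and $\phi=\Phi_m^{-1}\circ\Phi_n$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|\phi'(w)|\lesssim1+1/(q_m\Im w)$ for $\Im w\gtrsim1/q_n$.
\item For $t\in\Theta_n$ we have $\rho_m(t)/\rho_n(t)\gtrsim q_m\Im\Phi_m^{-1}(H(t))$. This ratio tends uniformly to infinity as $n-m\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Koebe's theorem we may assume that $\Im w\ge C_1/q_n$. Choose $a\in\mathcal A_m$, with $a\asymp1/q_m$, such that the level-$n$ map $f_a$ moves $w$ by more than $1/q_m$. The level-$m$ map moves $\phi(w)$ by $O(1/q_m)$, and $\phi$ conjugates the two maps. Koebe's one-quarter theorem on the disk of radius $\min(\Im w,1/q_m)$ about $w$ gives (i). Applying (i) at $\Phi_n^{-1}(H(t))$ gives the inequality in (ii).

Suppose that $\rho_m(t)\le\Lambda\rho_n(t)$, and let constants depend on $\Lambda$. For $m\le l\le n$, the same inequality puts $H(t)$ at bounded $d_l$-distance from a point $z_l\in\beta_l(\R)$. Then $|z_l-H(t)|\lesssim\rho_n(t)\asymp\dist(z_l,S)$. Since $\eta_{l+L}\le\eta_l/2$, points whose indices differ by at least $L$ are at distance $\gtrsim\rho_n(t)$. Hence $n-m$ is bounded.
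\end{proof}

\section{Near-parabolic levels}\label{sec:flow}

We now consider sequences of data $(\theta,c,n)$ with $c\in\Gamma$. We omit the index of the sequence and pass to subsequences freely. Write $q=q_n$, $q'=q_{n+1}$ and $\delta=q\theta-p_n$. We assume that $\delta>0$, since the other case is its complex conjugate.

Let $s>0$ satisfy $sq\to0$ and $sq'\to\infty$. Call two angles $t,t'$ \emph{equivalent}, written $t\sim t'$, if $\dist(t-t',\Z/q)/s\to0$. Call them \emph{apart} if this ratio tends to infinity. Comparison with a vector field is a standard tool at such levels; see for instance \cite{BC12}.

\begin{proposition}\label{prop:flow}
Suppose that any two of $0,\alpha,t_0$ are equivalent or apart. Put $\nu=1$ if $\alpha\sim0$, and $\nu=2$ otherwise. Along a subsequence there are complex affine maps $A$ such that the following holds for angles $t=t_0+m/q+su+o(s)$ in $\Theta_{n+1}$, where $u\ge0$ is fixed and $m\in\Z$.
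\begin{enumerate}[label=\textup{(\alph*)}]
\item If $t_0\sim0$ or $t_0\sim\alpha$, then for fixed $m$ and $u>0$,
\begin{equation}\label{eq:log}
 A(H(t))\to m+\frac i{2\pi\nu}\log u .
\end{equation}
The limit is $\infty$ if $u=0$ or $|m|\to\infty$. Suppose further that $\nu=2$ and $t_0\sim0$. If $t_0$ is replaced by the point of $\alpha+\Z/q$ in $(t_0,t_0+1/q)$, then these limits hold with the same $A$ and with $1/2$ added.
\item Otherwise, for fixed $m$, we have $A(H(t))\to m$ and $q\Im\Phi_n^{-1}(H(t))\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\phi=\Phi_n^{-1}\circ\Phi_{n+1}$ and $\tilde b=b_{n+1}$. The maps $f_a$ are those of level $n$, and (i)--(v) refer to Proposition~\ref{prop:level}.

\step{Step 1. Extract a vector field.}
Let $T=f_{-\delta}$ and $Y=-(sq/\delta)(T-\id)$. The mean of $Y$ on horizontal lines is $sq$. The supremum $\sigma(y)$ of $|Y|$ at height $y$ is nonincreasing and log-convex. By (iii) and (v), we have $\sigma\asymp s/\delta\to\infty$ at the heights $C_1/q$ and $2C_1/q$. Above these heights $\log\sigma$ therefore has slope at least $-Cq$. So the height $y_*$ with $\sigma(y_*)=1$ satisfies $qy_*\to\infty$.

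We use the coordinate $\zeta=q(w-w_*)$, where $w_*=\Re\phi(\tilde b(t_0)+is)+iy_*$. By Koebe's theorem, $\Phi_n$ is asymptotically affine on bounded $\zeta$-sets. In this coordinate $T$ is the Euler step $\zeta\mapsto\zeta-(\delta/s)Y$. A subsequence of $Y$ converges to an entire function $X$ with $|X|\le\max(1,e^{-C\Im\zeta})$. By \eqref{eq:commute}, and by (iv) with $a=1/q+O(\delta)$, the function $X$ has period $1$. So it is a polynomial in $\e(\zeta)$.

At bounded $\Im\zeta$, a suitable $f_a$ carries any point to a bounded $\zeta$-set. It changes $\Im\zeta$ by a bounded amount and multiplies $Y$ by $1+o(1)$. Hence $X\not\equiv0$, and its constant term is $\lim sq=0$. Let $1\le\nu_0\le\nu_1$ be its lowest and highest degrees. For every large fixed $r$, the same argument shows that eventually
\begin{equation}\label{eq:lines}
 |Y|\asymp e^{-2\pi\nu_0r}\ \text{ on }\Im\zeta=r,\qquad |Y|\asymp e^{2\pi\nu_1r}\ \text{ on }\Im\zeta=-r,
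\end{equation}
with constants depending on $X$.

\step{Step 2. Obtain solutions from the next level.}
For $u\in\Hh$ let $\varphi_t(u)=q(\phi(\tilde b(t)+su)-w_*)$. In the coordinate of level $n+1$, the map $T$ is $w\mapsto w-\delta(1+O(1/(q'\Im w)))$, by (iv). Koebe's theorem and Lemma~\ref{lem:change}(i) give
\begin{equation}\label{eq:ode}
 \varphi_t'=Y(\varphi_t)\Bigl(1+O\Bigl(\frac1{sq'\Im u}\Bigr)\Bigr),\qquad|\varphi_t'|\lesssim sq+\frac1{\Im u}.
\end{equation}
Follow a vertical line down from $i\infty$. By \eqref{eq:lines} and \eqref{eq:ode}, $\Im\varphi_t(u)$ is bounded below on compact sets, and it is large when $\Im u$ is large. Call $t$ \emph{deep} if $\Im\varphi_t\to+\infty$ locally uniformly.

Iterating $T$ and using (iii) at level $n+1$ gives $\tilde b(t+su)=\tilde b(t)+su+o(s)$ for bounded real $u$. Part (iii) also gives $f_a\circ\varphi_t=\varphi_{t+a}+o(1)$. So deepness depends only on the equivalence class of $t$. A class that is not deep has a representative $t$ for which $\varphi_t$ converges to a solution of $\varphi'=X(\varphi)$ on $\Hh$. If $t_0$ is not deep, it is such a representative. Moreover $\varphi_{t+m/q}\to\varphi+m$ for fixed $m$, while $\varphi_{t+m/q}\to\infty$ if $|m|\to\infty$.

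These solutions satisfy $\Im\varphi(u)\to+\infty$ as $\Im u\to\infty$. Near $i\infty$, the time function $\int d\zeta/X$ is asymptotic to a multiple of $\e(-\nu_0\zeta)$. So there are at most $\nu_0$ such solutions, up to adding integers and translating $u$. Different classes give different solutions, because $\phi$ is injective. Thus at most $\nu_0$ classes are not deep.

\step{Step 3. Pass to the boundary.}
For $t\in\Theta_{n+1}$ let $\zeta(t)$ be the coordinate of $H(t)$. Put $y_0=C/(sq')$ with $C$ large. For $y\ge y_0$ we have $|\varphi_t'(iy)|\le2|Y(\varphi_t(iy))|$. By (ii) and Koebe's theorem,
\[
 |\zeta(t)-\varphi_t(iy_0)|\lesssim y_0|\varphi_t'(iy_0)|\lesssim1.
\]
The field $Y$ is bounded on each half-plane $\Im\zeta\ge-r$. It follows that, for fixed $y\le1/C(r)$,
\begin{equation}\label{eq:bdry}
 |\zeta(t)-\varphi_t(iy)|\le C(r)y+o(1)
\end{equation}
as soon as one of the two points lies in that half-plane.

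If $t\in\Theta_n$, then $\Im\zeta(t)\to-\infty$ by (ii). Hence the classes of $0$ and $\alpha$ are not deep, and their solutions satisfy $\Im\varphi(iy)\to-\infty$ as $y\to0$. Modulo integers, $X$ has exactly $\nu_1$ real trajectories that leave $-i\infty$ at time $0$. Each of our $\nu$ solutions restricts, for small $u>0$, to one of them. Call these trajectories \emph{critical}. By \eqref{eq:bdry}, the marked points at angular offset $su+o(s)$ tend to $\varphi(u)$ when $\varphi$ is regular at $u$. They leave every bounded set when $u=0$.

\step{Step 4. Show that $\nu_1\le\nu$.}
Otherwise some trajectory $\gamma$ leaving $-i\infty$ at time $0$ is not critical. Fix a small $\tau>0$. For $k\le\tau s/\delta$, the critical values of $P^{kq}$ have marked angles in $\{0,\alpha\}+\Z/q+[0,\tau s]$. They accumulate only on the parts $0<u\le\tau$ of the critical trajectories. So they eventually avoid a small disk $B$ about $\gamma(\tau)$.

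Choose $\tau'<\tau$ with $\gamma[\tau',\tau]\subset B$, and put $k=\lfloor\tau's/\delta\rfloor$. Near $\gamma(\tau)$, the maps $T^k$ converge to the time $-\tau'$ map of $X$. The maps $\Phi_n\circ T^k$ come from inverse branches of $P^{kq}$, so they extend univalently to $B$. By Koebe's theorem, the limit extends holomorphically to $B$. But it sends $\gamma(u)$ to $\gamma(u-\tau')$, which is unbounded as $u\searrow\tau'$. This is a contradiction.

\step{Step 5. Conclude.}
We have shown that $\nu\le\nu_0\le\nu_1\le\nu$. So $X$ is a multiple of $\e(\nu\zeta)$, and only the classes of $0$ and $\alpha$ are not deep. Their solutions are $\frac i{2\pi\nu}\log u+\mathrm{const}$, which gives \eqref{eq:log} and the infinite limits.

In case (b), the angle $t_0$ is deep. Then $Y\to0$ along $\varphi_{t_0}$, so $\zeta(t)=\varphi_{t_0}(i)+m+o(1)$, as required.

Finally let $\nu=2$ and $t_0\sim0$. Some $\alpha'\in\alpha+\Z/q$ satisfies $\varphi_{\alpha'}-\varphi_{t_0}\to1/2$. Consider the curves $y\mapsto\varphi_t(iy)$ for $t=t_0,\ \alpha',\ t_0+1/q$. They are disjoint, cross a fixed horizontal line in this order, and remain above it afterwards. At $i\infty$ they are ordered by $\Re\tilde b(t)$, and hence by $t$. So $t_0<\alpha'<t_0+1/q$.
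\end{proof}

\begin{lemma}[Separation of distant angles]\label{lem:far}
Consider a sequence with $t\in\Theta_n$ and $n\to\infty$, such that $q_{n-k}|t-\alpha|\to\infty$ for every fixed $k$. Then $|H(t)-H(\alpha)|/\rho_n(t)\to\infty$.
\end{lemma}

\begin{proof}
Suppose that the ratio is bounded. We show by downward induction that $d_l(H(t),\beta_l(t))$ is bounded for each fixed value of $n-l$. This holds for $l=n$. Assume it for $l+1$.

If $t$ is within $O(1/q_{l+1})$ of some $t'\in\Theta_l$, then $d_l(H(t),H(t'))\le d_{l+1}(H(t),H(t'))$ is bounded. The claim for $l$ then follows from Proposition~\ref{prop:level}(ii). Otherwise, Proposition~\ref{prop:flow}(b) applies at level $l$, with a suitable $s$, to an angle of $\Theta_{l+1}$ nearest to $t$. It gives $q_l\Im\Phi_l^{-1}(H(t))\to\infty$. Then $d_l(H(t),H(\alpha))\to\infty$, so $|H(t)-H(\alpha)|\ge\rho_l(t)/2$. This contradicts the inequality in Lemma~\ref{lem:change}(ii), and the induction is complete.

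The hypothesis on $|t-\alpha|$ now gives $d_l(H(t),H(\alpha))\to\infty$ for each fixed $n-l$. So again $|H(t)-H(\alpha)|\ge\rho_l(t)/2$. For large $n-l$ this contradicts Lemma~\ref{lem:change}(ii).
\end{proof}

\section{Harmonic measure on the Zakeri curve}\label{sec:param}

Let $\tilde E=\e^{-1}(E)$, with coordinate $\hat c$, so that $c=\e(\hat c)$. This domain is simply connected. We identify its boundary with $\R$ through the angle $\alpha$ defined by $H_c(\alpha)=\hat c$. Let $\mu$ be the periodic lift to $\R$ of the harmonic measure of $E$ at $\infty$. A conformal map from $\tilde E$ to a half-plane takes $\mu$ to Lebesgue measure.

Let $\Li(J,J')=\int_J\int_{J'}(x-x')^{-2}\,dx\,dx'$ in this half-plane coordinate. Call two disjoint intervals \emph{linked} if both have harmonic measure at least $1/5$ at some point of $\tilde E$. For unlinked intervals, $\Li(J,J')\lesssim1$.

A \emph{gap of level $n$} is an interval $[m/q_n,(m+1)/q_n]$. Its \emph{middle} $M_s$ consists of its points at distance at least $s$ from both endpoints.

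The functions $\hat c$ and $H_c(t)$, $t\in\R$, are holomorphic on $\tilde E$, and no two of them coincide at any point. So Theorem~\ref{thm:LV} applies to the ratio $(z_0-z_1)/(z_2-z_1)$ of any three of them.

\subsection{Unlinked intervals}

\begin{proposition}\label{prop:unlinked}
There are absolute constants $L,R\ge4$ such that the following pairs are unlinked. Here $q=q_n$, $q'=q_{n+1}$ and $s\ge1/q'$, and all gaps have level $n$.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $[t-1/q,t+1/q]$ and either component of $\{t':|t'-t|\ge1/q_{n-L}\}$, for $n\ge L$.
\item $[t-s,t+s]$ and either component of $\mathcal G\setminus(t-Rs,t+Rs)$, where $\mathcal G$ is a gap containing $(t-Rs,t+Rs)$.
\item A middle $M_{Rs}$ and $[x-s,x+s]$, for any $x\in\Z/q$.
\item The middles $M_{R/q'}$ of two different gaps.
\end{enumerate}
\end{proposition}

\begin{proof}
In each case, suppose that there is a sequence of linked pairs with $L\to\infty$ or $R\to\infty$. Let $c_*\in\tilde E$ be a point at which the pair is linked. By complex conjugation we may assume that $\delta=q\theta-p_n>0$. By \emph{orbit angles} we mean the angles in $\{j\theta:0\le j\le q'\}+\Z$. They are marked at level $n+1$ for every $c\in\Gamma$.

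\step{Step 1. Prove (A).}
Let $J=[t-1/q,t+1/q]$, and fix a large constant $\Lambda$. Choose $t_1,t_2\in\{j\theta:0\le j\le q\}+\Z$ within $2/q$ of $t+\Lambda/q$ and $t+2\Lambda/q$. Put
\[
 F=\frac{\hat c-H_c(t_1)}{H_c(t_2)-H_c(t_1)}.
\]
For boundary parameters the denominator is $O(\rho_n(t_1))$. So $F\to\infty$ on the half-line by Lemma~\ref{lem:far}, and $F(c_*)\to\infty$ by Theorem~\ref{thm:LV}.

For $\alpha\in J$, let $w_0,w_1,w_2$ be the $\Phi_n$-preimages of $\hat c$, $H(t_1)$, $H(t_2)$. By Proposition~\ref{prop:level}, their mutual hyperbolic distances are bounded, and $F_0=(w_0-w_1)/(w_2-w_1)$ lies in a fixed compact subset of the left half-plane. Shrink this triple linearly toward $w_1$, and take the ratio of the $\Phi_n$-images. By Koebe's theorem, this joins $F$ to $F_0$ by a path of bounded hyperbolic length in $\C\setminus\{0,1\}$. The path depends continuously on the parameter, as does $U_n$.

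Hence a lift $\tilde F:\tilde E\to\D$ of $F$ to the universal cover satisfies $|\tilde F|\le r$ on $J$, with an absolute $r<1$. Then $|\tilde F(c_*)|\le r^{1/5}$, so $F(c_*)$ is bounded. This is a contradiction.

\step{Step 2. Prove (B) and (C).}
Given $t_0$ and a scale $s'$, choose orbit angles $t_1,t_2,t_3$ within $2/q'$ of $t_0+s'$, $t_0+2s'$ and $t_0+1/q+s'$. Put
\[
 F=\frac{H_c(t_3)-H_c(t_1)}{H_c(t_2)-H_c(t_1)}.
\]
Along boundary parameters, $F\to2\pi\nu/(i\log2)$ in case (a) of Proposition~\ref{prop:flow}, and $F\to\infty$ in case (b). By Theorem~\ref{thm:LV}, the function $F$ cannot have different limits on two intervals whose harmonic measures at $c_*$ are bounded below.

For (C), take $t_0=0$ and $s'=R^{1/2}s$. Then $\nu=2$ on the middle, and $\nu=1$ on the other interval.

For (B), take $t_0=t$, and cut the second interval at distance $R^{1/2}s$ from the endpoint of $\mathcal G$. One of the pieces has harmonic measure at least $1/10$ at $c_*$. Take $s'=R^{2/3}s$ if it is the piece at the endpoint, and $s'=R^{1/3}s$ otherwise. Case (b) holds on this piece, and case (a) with $\nu=2$ holds on $[t-s,t+s]$.

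\step{Step 3. Transfer the limiting geometry into $E$.}
We turn to (D). Let $M$ be a middle $M_{R/q'}$, with $R\to\infty$. Consider a sequence of parameters at which the harmonic measure of $M$ is bounded below. This means either points of $\tilde E$, or the point $\infty\in E$ when $\mu(M)$ is bounded below.

Let $s$ satisfy $1/q'\ll s\ll R/q'$. Choose orbit angles $t_m=m/q+s+O(1/q')$ with $t_{m+q}=t_m+1$. Let $A_m$ be the affine map sending $H_c(t_m)$ to $0$ and $H_c(t_{m+1})$ to $1$. On $M$, Proposition~\ref{prop:flow}(a) holds with $t_0=m/q$, $A=A_m$ and $\nu=2$, for any sequence of indices $m$. By Theorem~\ref{thm:LV}, its conclusions for orbit angles remain true at our parameters. So does the fact that $A_m$ sends all logarithms of critical points to infinity. Since the sequence of indices is arbitrary, these statements are uniform in $m$.

In particular, the disks $W_m=A_m^{-1}(\D)$ have bounded radii, and $W_m$ meets $W_{m'}$ only when $|m-m'|$ is bounded.

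\step{Step 4. Exclude short critical relations.}
Fix $k$. We claim that there is no sequence as in Step~3 with $c=\infty$, or with
\begin{equation}\label{eq:relation}
 P_c^{kq}(c)\in\{0\}\cup\{P_c^j(1):0\le j\le(k+1)q\}.
\end{equation}
In either case, at most $kq$ nonzero finite postcritical points lie outside the orbit of $1$. The disks $W_m$ have bounded overlap, so one of them contains only $O(k)$ logarithms of these points. We work in its coordinate $\zeta=A_m$, with $s=R^{1/2}/q'$. These logarithms converge to a finite set $Z$.

Choose $\tau\in(1,2)$ and $u_0\in(3,4)$ such that $\zeta_0=\frac i{4\pi}\log u_0$ and $\zeta_1=\frac12+\frac i{4\pi}\log\tau$ avoid $Z$. Put $N=q\lfloor\tau s/\delta\rfloor$. In $\D$, the critical values of $P^N$ accumulate only on
\[
 Z'=Z\cup\{\tfrac i{4\pi}\log u:0<u\le\tau\}.
\]
Let $t(u)=m/q+su+o(s)$ be orbit angles. On a fixed small disk about $\zeta_0$, for $j\le N$, let $g_j$ be the univalent lift of $P^{-j}$ that sends $H(t(u_0))$ to $H(t(u_0)-j\theta)$.

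We check by induction on $j$ that $g_j$ sends $H(t(u))$ to $H(t(u)-j\theta)$, for fixed $u$ near $u_0$. Suppose that this holds for $j$. By Koebe's theorem, the $g_j$-image of the segment from $H(t(u_0))$ to $H(t(u))$ has diameter at most twice the distance between its endpoints. The points $x=H(t(u_0)-(j+1)\theta)$ and $x'=H(t(u)-(j+1)\theta)$ lie in some $W_{m'}$. There they are close together and far from the critical points, by Step~3. So the lift of $P$ is univalent and nearly affine on the disk of radius $100|x-x'|$ about $x$. Its inverse is defined along the image of the segment and sends the endpoints to $x$ and $x'$. This completes the induction.

It follows that $g_N$ converges near $\zeta_0$ to $\frac i{4\pi}\log(e^{-4\pi i\zeta}-\tau)$. By Koebe's theorem, this limit continues holomorphically along every path in $\D\setminus Z'$. But it cannot be continued to $\zeta_1$. This proves the claim. In particular, $\mu(M)\to0$.

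\step{Step 5. Follow the second critical orbit.}
Suppose that the middles $M,M'$ of the gaps with indices $m\ne m'$ are linked at $c_*$. Let $D,D'\subset\tilde E$ be the Jordan domains where their respective harmonic measures exceed $1/10$. By Step~4, we can let $k\to\infty$ so slowly that $k\ll R$ and \eqref{eq:relation} has no solution in $D\cup D'$. Use Step~3 with $s=k\delta$, choosing the angles $t_l$ in $\{j\theta:kq\le j<(k+1)q\}+\Z$.

On $D$, let $z$ be the holomorphic function with $\e(z)=P_c^{kq}(c)$ that equals $H_c(\alpha+k\delta)$ on $M$. Then $A_m(z)$ omits $0$ and $1$. It tends to $1/2$ on $M$, by Proposition~\ref{prop:flow}(a). The harmonic measure of $M$ in $D$ at $c_*$ is at least $1/9$, so $A_m(z)\to1/2$ at $c_*$.

The same argument applies in $D'$. At $c_*$ the two logarithms differ by an integer. So there is $m''\equiv m'\pmod q$ such that both $A_m(z)$ and $A_{m''}(z)$ tend to $1/2$ at $c_*$. By Step~3, the difference $m''-m$ is bounded, and \eqref{eq:log} then forces $m''=m$.

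Thus $M'$ is a nonzero integer translate of $M$. Since $\mu(M)\to0$, the intervals $M$ and $M'$ are eventually unlinked. This contradiction proves (D).
\end{proof}

\subsection{Estimates at all scales}

Call a pair of intervals $J\subset\hat J$ \emph{protected} if $\Li(J,\R\setminus\hat J)\lesssim1$. Equivalently, $\mu(J)\lesssim\mu(B)$ for both components $B$ of $\hat J\setminus J$.

\begin{proposition}\label{prop:protected}
Let $s\ge1/q_{n+1}$ and $\Lambda\ge1$. The following pairs are protected, with constants depending only on $\Lambda$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item An interval of length at most $\Lambda/q_n$ and its $1/q_n$-neighborhood.
\item An interval of length at most $\Lambda s$ and its $s$-neighborhood, if the latter lies in a gap of level $n$.
\item The middles $M_{2s}\subset M_s$ of a gap of level $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $J$ be a gap of level $n$, and let $t\in J$. We claim that for $\max(0,n-L)\le l\le n$ there is a union $Y_l$ of boundedly many gaps of level $l$ with $\Li(J,\R\setminus Y_l)\lesssim1$. For the first value of $l$ this follows from (A), or from periodicity if $l=0$.

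To pass from $l$ to $l+1$, put $s'=1/q_{l+1}$. If $\dist(t,\Z/q_l)\le2Rs'$, then (C) allows us to discard the middles $M_{3R^2s'}$ of the gaps in $Y_l$. Otherwise, (D) allows us to discard the middles $M_{Rs'}$ of the gaps not containing $t$, and (B) allows us to discard all of the gap containing $t$ except $(t-Rs',t+Rs')$. In both cases the remainder is covered by boundedly many gaps of level $l+1$. This proves the claim. Applying (C) and (D) within $Y_n$, we find that
\begin{equation}\label{eq:middle}
 M_{Rs}\subset M_s\ \text{ is protected for }s\ge R/q_{n+1}.
\end{equation}

A gap of level $l$ is covered by its middle $M_{R^2/q_{l+1}}$ and boundedly many gaps of level $l+1$. Repeat this $L$ times. The interval in (i) is then covered by boundedly many such middles, of levels at least $n$, and boundedly many gaps of level $n+L$. So \eqref{eq:middle} and (A) give (i).

If $sq_{n+1}\le2R^2$, then (ii) follows from (i) at level $n+1$. Otherwise cover the interval by boundedly many intervals of radius $s/R$ centered in it. Use (B) inside the gap and \eqref{eq:middle} outside it.

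For (iii), apply \eqref{eq:middle} to $M_{R^2s}$, and apply (ii) to the components of $M_{2s}\setminus M_{R^2s}$.
\end{proof}

We record two consequences. By (i), intervals whose lengths are comparable to $1/q_n$ and at least $1/q_n$, and whose distance is $O(1/q_n)$, have comparable measure. By (ii), the same holds at scale $s$ for intervals in $M_s$.

Next let $1/q_{n+1}\le s\le1/(8q_n)$, and let $B$ be either component of $M_s\setminus M_{2s}$. By (iii) we have $\mu(M_{2s})\lesssim\mu(B)$, and (ii) gives the reverse inequality. Thus
\begin{equation}\label{eq:compare}
 \mu(M_s)\asymp\mu(M_{2s})\asymp\mu(B).
\end{equation}
Take $s=1/q_{n+1}$ and use (i) at level $n+1$. For $x\in\Z/q_n$ we obtain
\begin{equation}\label{eq:end}
 \mu[x-1/q_n,x+1/q_n]\asymp\mu[x-1/q_{n+1},x+1/q_{n+1}].
\end{equation}
If $q_{n+1}<8q_n$, this follows from (i) alone.

\section{Quasicircularity of the Zakeri curve}\label{sec:proof}

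\subsection{The uniform bound}

\begin{proposition}\label{prop:uniform}
For $\theta$ as in Theorem~\ref{thm:DLZ}, the curve $\Gamma$ is a $K$-quasicircle with an absolute constant $K$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:slice}, harmonic measure on the inner side of $\Gamma$, with pole $0$, is $\mu^*(J)=\mu(-J)$. The list in Proposition~\ref{prop:protected} is invariant under $t\mapsto-t$. So every pair in it is protected for $\mu^*$ as well as for $\mu$.

For $t\in\R$ put $I_s=[t-s,t+s]$. We construct a sequence of pairs $(J_k,\hat J_k)$ from the list, each with $t$ in the interior of $J_k$. Treat the levels $n=0,1,2,\dots$ in turn, and put $d=\dist(t,\Z/q_n)$. First take $(I_{1/q_n},I_{2/q_n})$. Then let $s$ run upward through the numbers $2^j/q_{n+1}\le d/4$, $j\ge0$, and take the pairs $(M_{2s},M_s)$ in the gap containing $t$. Finally let $s$ run downward through the same numbers, and take the pairs $(I_s,I_{2s})$. By \eqref{eq:compare}, \eqref{eq:end} and the comparisons preceding them,
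\[
 \mu(\hat J_k)\lesssim\mu(J_k)\lesssim\mu(J_{k+1}).
\]
Also $\mu(\hat J_0)=4$ and $\mu(\hat J_k)\to0$.

Now let $B,J,B'$ be consecutive intervals of equal $\mu$-measure, at most $1$. For each $t\in J$ choose the first pair with $\mu(\hat J_k)\le\mu(J)$. Then $\hat J_k\subset B\cup J\cup B'$ and $\mu(J_k)\gtrsim\mu(J)$. A minimal subcover of $J$ by these intervals $J_k$ has boundedly many members. So $J\subset B\cup J\cup B'$ is protected for $\mu^*$. That is, $\mu^*(J)\lesssim\mu^*(B)$ and $\mu^*(J)\lesssim\mu^*(B')$.

The welding homeomorphism of $\Gamma$ is therefore quasisymmetric with an absolute constant. By \cite[Chapter IV]{Ahl06}, the curve $\Gamma$ is a $K$-quasicircle.
\end{proof}

\subsection{Passage to all irrational rotation numbers}\label{sec:limit}

\begin{lemma}\label{lem:identify}
Let $\theta$ be irrational, and let $\Gamma$ be a Jordan curve separating $0$ from $\infty$, with exterior $E$. Suppose that for $c\in E$ the orbit of $1$ is bounded and $P_c^{q_n}(1)\to1$. Suppose also that the parameters with $P_c^j(1)=c$ for some $j\ge1$ are dense in $\Gamma$. Then $\Gamma=\Gamma_\theta$.
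\end{lemma}

\begin{proof}
Otherwise the orbit of $1$ is bounded throughout a disk $D$ centered on $\Gamma$. By Vitali's theorem, $P_c^{q_n}(1)\to1$ on $D$. If the orbit were finite at a parameter of $D$, then $1$ would be periodic and superattracting there. Recurrence would force it to remain periodic nearby, and hence for all $c$. This is false, since $1$ escapes when $c$ is small.

So the orbit of $1$ moves holomorphically over $D$. Between nearby parameters, the motion is bi-H\"older with exponent close to $1$. Choose $c_0\in D\setminus\{1\}$ with $P_{c_0}^j(1)=c_0$. As $n\to\infty$, the quotient
\[
 \log|P_c^{q_n+j+1}(1)-P_c^{j+1}(1)|\big/\log|P_c^{q_n}(1)-1|
\]
tends to the local degree of $P_c^{j+1}$ at $1$. This degree is at least $4$ at $c_0$, and it is $2$ at all other nearby parameters. This contradicts the H\"older estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
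Let $\theta$ be irrational. Choose $\theta_i\to\theta$ as in Theorem~\ref{thm:DLZ}, with curves $\Gamma_i$, measures $\mu_i$ and angle maps $\alpha_i$. For fixed $n$, the denominator $q_n$ of $\theta_i$ is eventually that of $\theta$. By Proposition~\ref{prop:protected}(i), an interval of length $1/q_n$ has $\mu_i$-measure between $C^{-q_n}$ and $C\kappa^n$, with an absolute $\kappa<1$. The curves $\Gamma_i$ are $K$-quasicircles that separate the boundary components of a fixed round annulus. So, along a subsequence, $\alpha_i^{-1}$ converges uniformly to a homeomorphism $\gamma$ from $\R/\Z$ onto a $K$-quasicircle $\Gamma$.

For $c\in\Gamma_i$ we have $|H(q_n\theta_i-p_n)-H(0)|\lesssim\rho_n(0)$. This tends to $0$ as $n\to\infty$, uniformly in $i$ and $c$, by Lemma~\ref{lem:change}(ii) and $\rho_0(0)\lesssim1$. By the maximum principle, $P_c^{q_n}(1)\to1$ uniformly outside $\Gamma_i$ as well. This recurrence passes to the limit, and so does the boundedness of the orbit. The relation $P_c^j(1)=c$ holds at $c=\gamma(j\theta)$. Lemma~\ref{lem:identify} gives $\Gamma=\Gamma_\theta$.

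The limit is therefore independent of the sequence $\theta_i$. For bounded type, Theorem~\ref{thm:slice} shows that Zakeri's curve also satisfies the hypotheses of Lemma~\ref{lem:identify}, so it equals $\Gamma_\theta$. Continuity in $\theta$ follows by a diagonal argument.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:angle}]
Put $\alpha=\gamma^{-1}$. We have seen that $P_c^j(1)=c$ when $\alpha(c)=j\theta$. Conversely, let $t\ne j\theta$ in $\R/\Z$. Choose $n$ such that $q_n\ge j$ and $q_n\dist(t,j\theta+\Z)$ is large. At the parameter $\alpha_i^{-1}(t)$, Proposition~\ref{prop:level} gives $\dist(H(t),H(j\theta_i)+\Z)\gtrsim\rho_n(t)$. Since $\Phi_n$ commutes with $z\mapsto z+1$, Koebe's theorem bounds $\rho_n(t)$ below in terms of $q_n$. Hence $P_c^j(1)\ne c$ at $c=\gamma(t)$. The map $\alpha$ is unique because the angles $j\theta$ are dense.

If $\theta$ has bounded type, then $\alpha\circ g$ is quasisymmetric by \cite[Theorem 1.1]{FS26}. For general $\theta$, the Riemann maps of the exteriors of $\Gamma_i$ converge up to the boundary, so \eqref{eq:end} holds for the harmonic measure of $E_\theta$. Thus the arcs of angular radii $1/q_n$ and $1/q_{n+1}$ about $0$ have comparable harmonic measure for all $n$. If $\alpha\circ g$ is quasisymmetric, this forces $q_{n+1}/q_n$ to be bounded.
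\end{proof}

\end{document}
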